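\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\quad$\blacksquare$\medskip}

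\begin{document}

\title{Extensions of Banach Lie-Poisson spaces\\ and injective $W^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{AMS Classification:} 46L10, 17B56, 17B65, 46M18, 53D17

\begin{abstract}
All extensions of Banach Lie-Poisson spaces are described, whether or not
the underlying sequence of Banach spaces splits. For extensions with solvable
kernel by the predual of a factor, or of the trace zero part of any
$W^\ast$-algebra, such a splitting is automatic precisely when the algebra is
injective. In that case a Levi-Malcev theorem holds, and an extension with
arbitrary kernel is determined by its outer action. It is also proved that
every exact Poisson sequence of three $W^\ast$-preduals is a product.
\end{abstract}

\tableofcontents

\section{Introduction}

A Banach Lie-Poisson space is a Banach space with a linear Poisson bracket
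for which every smooth function has a Hamiltonian vector field. The notion
is due to Odzijewicz and Ratiu [2003]. Its basic examples are the preduals of
$W^\ast$-algebras, which contain the normal states of quantum systems.
Coupling two such spaces leads to the problem of extensions. Central
extensions, for instance, exhibit restricted Grassmannians as coadjoint
orbits (Belti\c{t}\u{a}, Ratiu, and Tumpach [2007], Tahiri and Tumpach
[2026]).

Odzijewicz and Ratiu [2004] translated this problem into one about Banach Lie
algebras with preduals and obtained two classification results. Their
Theorem 5.1 describes, by a pair of maps $(\varphi,\omega)$, the extensions
\emph{that are direct sums as Banach spaces}. Their \S3 shows that an exact
sequence of three $W^\ast$-preduals is a product, \emph{provided that the dual
maps are $\ast$-homomorphisms}. The first hypothesis is also the standing
assumption in the cohomological theory of extensions of topological Lie
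algebras (Neeb [2006]). The present paper removes both hypotheses. Its main
result, Theorem \ref{main}, decides for which $W^\ast$-algebras the first one
holds automatically when the kernel is solvable, and for which the cocycle
$\omega$ can always be eliminated. For factors, and for the trace zero part
of an arbitrary $W^\ast$-algebra, each property is equivalent to injectivity.

The closest earlier results known to us concern associative cohomology. By
Johnson, Kadison, and Ringrose [1972] and Connes [1976], [1978], a
$W^\ast$-algebra is injective if and only if its Hochschild cohomology with
coefficients in normal dual bimodules vanishes in all positive degrees. This
theory sees only extensions that already have a bounded linear section, and
a Lie module need not come from a bimodule. Christensen and Sinclair [1997]
record the question whether vanishing in degree two alone implies
injectivity, and they prove a version with a non-dual module; see also Moradi
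[2026]. We prove the Lie algebra analogue with dual modules, but make no
claim about the associative question. A result of a similar flavor, on
approximate $\ast$-homomorphisms rather than extensions, is the
characterization of nuclearity by Roydor [2026].

The plan is the following. The terminology and the quoted results are in
\S\ref{sec:background}. In \S\ref{sec:general} all extensions are
parametrized by triples $(\kappa,\varphi,\omega)$; the theorem of Odzijewicz
and Ratiu is the case $\kappa=0$. The main theorem is stated in
\S\ref{sec:injective}, where the injective case is proved from a bound on
Levi sections that does not depend on the dimension. In
\S\ref{sec:noninjective} two extensions with Abelian kernel are constructed
for every non-injective algebra: one is not a Banach space direct sum, and the
other is a direct sum but not a semidirect product. Finally,
\S\ref{sec:both} treats sequences with $W^\ast$-preduals at both ends. It
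proves the product theorem for arbitrary linear Poisson maps, lists the pairs
of algebras for which no assumption on the middle term is needed, and ends
with examples.

\section{Banach Lie-Poisson spaces and $W^\ast$-algebras}
\label{sec:background}

This section fixes the terminology and states the known results used later.
All spaces are complex, although \S\ref{sec:general} applies unchanged to real
spaces. A linear map between dual Banach spaces is called {\bfi normal\/} if
it is weak$^\ast$ continuous. The inverse of a normal bijection is normal.

A {\bfi dual Lie algebra\/} is a Banach Lie algebra $\fg=\fb^\ast$, with a
specified predual $\fb$, whose bracket is normal in each variable.
Equivalently, $\ad_X^\ast\fb\subset\fb$ for all $X\in\fg$. Weak$^\ast$ closed
subalgebras and quotients by weak$^\ast$ closed ideals are again dual Lie
algebras. Banach Lie-Poisson spaces are exactly the preduals of dual Lie
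algebras, with the bracket $\{f,g\}(b)=\langle[Df(b),Dg(b)],b\rangle$.

An {\bfi extension of $\fc$ by $\fa$\/} is an exact sequence of Banach
Lie-Poisson spaces and continuous linear Poisson maps
\[
0\longrightarrow\fa\stackrel{j}\longrightarrow\fb
\stackrel{p}\longrightarrow\fc\longrightarrow0 .
\]
By Theorem 3.4 of Odzijewicz and Ratiu [2004], this is the same as an exact
sequence
\[
0\longrightarrow\fn\longrightarrow\fg
\stackrel{\pi}\longrightarrow\fh\longrightarrow0,
\qquad \fn=\fc^\ast,\quad\fg=\fb^\ast,\quad\fh=\fa^\ast,
\]
of dual Lie algebras and normal homomorphisms. We use both descriptions,
regard $\fn$ as an ideal of $\fg$, and call it the {\bfi kernel}. Two
extensions are {\bfi equivalent\/} if their middle terms are related by a
normal isomorphism inducing the identity on $\fn$ and on $\fh$. A {\bfi Lie
section\/} is a right inverse of $\pi$ that is a Lie algebra homomorphism.

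\begin{definition}
An extension is {\bfi of direct sum type\/} if $\pi$ has a normal linear
section, that is, if $j(\fa)$ is complemented in $\fb$. It is
{\bfi semidirect\/} if $\pi$ has a normal Lie section. It is {\bfi trivial\/}
if $\pi$ has a normal Lie section whose range commutes with $\fn$, that is, if
it is equivalent to the Poisson product of $\fc$ and $\fa$.
\end{definition}

Let $\aut(\fn)$ be the Lie algebra of bounded derivations of $\fn$ and
$\operatorname{int}(\fn)$ the ideal of inner ones, which we do not assume to be
closed. The {\bfi outer action\/} of an extension is the map
$\fh\to\aut(\fn)/\operatorname{int}(\fn)$ sending $\pi(X)$ to the class of
$\ad_X|_\fn$. The center of $\fn$ is denoted by $C(\fn)$. If $\fn$ is Abelian,
the outer action is the separately normal representation
$\pi(X)\cdot v=[X,v]$.

A $W^\ast$-algebra $\fm$ is a dual Lie algebra under the commutator. Let
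$\fz(\fm)$ be the center of its finite part, and let
$T_\fm:\fm\to\fz(\fm)$ be the center valued trace, extended by zero on the
properly infinite part. Put $\fs(\fm):=\ker T_\fm$. Then
\[
\fm=\fs(\fm)\oplus\fz(\fm)
\]
as dual Lie algebras. Every normal trace functional factors through $T_\fm$,
so $\fs(\fm)$ is the weak$^\ast$ closure of
$[\fm,\fm]=[\fs(\fm),\fs(\fm)]$. For the matrix algebra $M_n$ one gets
$\mathfrak{sl}_n$, and for properly infinite $\fm$ one gets $\fm$ itself.
Subalgebras of $\fm$ are not required to contain its unit.

The algebra $\fm\subset L^\infty(\cH)$ is {\bfi injective\/} if it is the range
of a norm one projection on the algebra $L^\infty(\cH)$ of all bounded
operators. Besides general structure theory (Takesaki [1979], [2003]), we need
the following five results.

\begin{enumerate}
\item[(A)] Type I algebras are injective. Injectivity passes to corners,
ranges of conditional expectations, direct sums, tensor products with
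$L^\infty(\cH)$, and crossed products by $\mathbb{R}$. An injective algebra with
separable predual is generated by an increasing sequence of finite dimensional
$\ast$-subalgebras (Connes [1976]; Takesaki [2003], Chapters XV and XVI).

\item[(B)] If $\fm$ is not injective, there are a dual Banach $\fm$-bimodule
$Y$, with separately normal module operations, and a normal derivation
$\fm\to Y$ that is not inner (Connes [1978]; see also Runde [2002],
Chapter 6).

\item[(C)] If $\fm$ is finite and not injective, there are a central
projection $e\neq0$ and unitaries $u_1,\dots,u_n$ of $e\fm$ with
$\|\sum u_i\otimes\bar u_i\|<n$, the norm being taken on
$\cH\otimes\bar\cH$ (Haagerup [1985a], \S2).

\item[(D)] A bounded bilinear form $\beta$ on a product of two
$C^\ast$-algebras satisfies
\[
\Big|\sum\beta(f_i,x_i)\Big|^2\le\|\beta\|^2
\Big(\big\|\sum f_i^\ast f_i\big\|+\big\|\sum f_if_i^\ast\big\|\Big)
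\Big(\big\|\sum x_i^\ast x_i\big\|+\big\|\sum x_ix_i^\ast\big\|\Big)
\]
for all finite families (Haagerup [1985b]).

\item[(E)] A bounded Lie derivation from a $C^\ast$-algebra to a Banach
bimodule agrees on commutators with an associative derivation (Johnson
[1996]). Associative derivations $\fm\to\fm$ (Sakai [1971]) and
$\fm\to\fm^\ast$ (Haagerup [1983]) are inner.
\end{enumerate}

\section{Extensions of Banach Lie-Poisson spaces}
\label{sec:general}

In this section $\fa$ and $\fc$ are arbitrary Banach Lie-Poisson spaces. Since
$\pi$ need not have a bounded linear section, we use sections that are only
homogeneous. This device is borrowed from the theory of twisted sums (Kalton
and Peck [1979]); for non-additive sections in the algebraic theory see Shukla
[1966].

Let $\mathcal{F}$ be the Banach space of functions $f:\fh\to\mathbb{C}$ that
satisfy $f(t\eta)=tf(\eta)$ for all scalars $t$ and are bounded on the unit
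ball. It contains $\fa$ as a closed subspace. A {\bfi triple\/} consists of
\begin{itemize}
\item a bounded linear map $\kappa:\fc\to\mathcal{F}/\fa$,
\item a homogeneous map $\varphi:\fh\to\aut(\fn)$, bounded on the unit ball,
\item a skew symmetric map $\omega:\fh\times\fh\to\fn$, homogeneous in each
variable and bounded on the product of the unit balls.
\end{itemize}
We regard $\kappa(c)$ as a subset of $\mathcal{F}$ and put
\[
\fb_\kappa:=\{(c,f)\in\fc\oplus\mathcal{F}\mid f\in\kappa(c)\},\qquad
j(a):=(0,a),\qquad p(c,f):=c .
\]
This is an exact sequence of Banach spaces. The formula
$\langle s(\eta),(c,f)\rangle:=f(\eta)$ defines a bounded homogeneous section
$s:\fh\to\fb_\kappa^\ast$ of $\pi=j^\ast$. Hence each element of
$\fb_\kappa^\ast$ is uniquely of the form $\zeta+s(\eta)$ with $\zeta\in\fn$,
$\eta\in\fh$. The defect
\[
F(\eta,\eta'):=s(\eta)+s(\eta')-s(\eta+\eta')\in\fn
\]
depends only on $\kappa$. Define
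\begin{multline}
\label{bracket}
[\zeta+s(\eta),\zeta'+s(\eta')]\\
:=[\zeta,\zeta']+\varphi(\eta)\zeta'-\varphi(\eta')\zeta
+\omega(\eta,\eta')+s([\eta,\eta']).
\end{multline}

\begin{theorem}
\label{general}
Formula \eqref{bracket} makes $\fb_\kappa$ an extension of $\fc$ by $\fa$ if and
only if
\begin{gather}
\label{c1}
\sum_{\rm cyclic}\big(\omega([\eta,\eta'],\eta'')
-\varphi(\eta'')\omega(\eta,\eta')\big)
+F\big([[\eta,\eta'],\eta''],[[\eta',\eta''],\eta]\big)=0,\\
\label{c2}
\ad_{\omega(\eta,\eta')}+\varphi([\eta,\eta'])=[\varphi(\eta),\varphi(\eta')],\\
\label{c3}
\begin{gathered}
\varphi(\eta)^\ast c\in\fc,\qquad
-\langle\varphi(\cdot)\zeta,c\rangle\in\kappa(\ad_\zeta^\ast c),\\
\langle\omega(\eta,\cdot),c\rangle+f\circ\ad_\eta\in\kappa(\varphi(\eta)^\ast c)
\end{gathered}
\end{gather}
for all $\eta,\eta',\eta''\in\fh$, $\zeta\in\fn$, and $(c,f)\in\fb_\kappa$. Every
extension is equivalent to one of this form. Two such triples give equivalent
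extensions if and only if there is a homogeneous map $\lambda:\fh\to\fn$,
bounded on the unit ball, with
\begin{gather*}
\kappa'(c)=\kappa(c)+\langle\lambda(\cdot),c\rangle,\qquad
\varphi'(\eta)=\varphi(\eta)+\ad_{\lambda(\eta)},\\
(\omega'-\omega)(\eta,\eta')=\varphi(\eta)\lambda(\eta')
-\varphi(\eta')\lambda(\eta)+[\lambda(\eta),\lambda(\eta')]
-\lambda([\eta,\eta']).
\end{gather*}
An extension is of direct sum type if and only if it has a triple with
$\kappa=0$.
\end{theorem}

\pf For $X=\zeta+s(\eta)$ and $(c,f)\in\fb_\kappa$ put
\[
c_1:=\ad_\zeta^\ast c+\varphi(\eta)^\ast c\in\fn^\ast,\qquad
f_1:=\langle\omega(\eta,\cdot)-\varphi(\cdot)\zeta,c\rangle
+f\circ\ad_\eta\in\mathcal{F}.
\]
Then $\langle[X,\zeta'+s(\eta')],(c,f)\rangle
=\langle\zeta',c_1\rangle+f_1(\eta')$. So $[X,\cdot\,]$ is linear and normal
exactly when $(c_1,f_1)\in\fb_\kappa$ for all $(c,f)$. Taking $\eta=0$ and
$\zeta=0$ in turn, we see that this holds for all $X$ if and only if
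\eqref{c3} does. In that case the bracket is bilinear by skew symmetry. It is
bounded because $\|\zeta\|+\|\eta\|$ is at most a constant times $\|X\|$.

The Jacobi identity may now be tested on elements of $\fn\cup s(\fh)$. If at
most one of the three elements is in $s(\fh)$, it holds because $\fn$ is a Lie
algebra and $\varphi(\eta)$ is a derivation. For two elements of $s(\fh)$ it is
\eqref{c2}. For three it is \eqref{c1}, since $s(x)+s(y)+s(z)=F(x,y)$ whenever
$x+y+z=0$.

Now let an extension be given. Lifting one unit vector on each line of $\fh$
by the open mapping theorem, we get a homogeneous section $s$ that is bounded
on the unit ball. For $b\in\fb$ let $f_b:=\langle s(\cdot),b\rangle$. Since
$f_{j(a)}=a$, the formulas
\begin{gather*}
\kappa(p(b)):=f_b+\fa,\qquad\varphi(\eta):=\ad_{s(\eta)}|_\fn,\\
\omega(\eta,\eta'):=[s(\eta),s(\eta')]-s([\eta,\eta'])
\end{gather*}
define a triple. The map $b\mapsto(p(b),f_b)$ from $\fb$ to $\fb_\kappa$ commutes
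with $j$ and $p$, so it is an isomorphism, and it identifies the bracket with
\eqref{bracket}. Applied to $\fb_\kappa$ and its section, this construction
returns the original triple. Thus two triples give equivalent extensions
exactly when they come from two sections $s$ and $s+\lambda$ of one extension,
which yields the stated formulas. Finally, $\kappa=0$ means that $f_b\in\fa$ for
all $b$, that is, that $s$ is linear and normal. \epf

For $\kappa=0$ we have $F=0$, and \eqref{c3} says that
$(\eta,\zeta)\mapsto\varphi(\eta)\zeta$ and $\omega$ are bilinear and separately
normal. This is Theorem 5.1 of Odzijewicz and Ratiu [2004].

The next statement reduces the comparison of two extensions to the case of an
Abelian kernel. It is the classical Baer difference, which needs no sections.

\begin{proposition}
\label{baer}
Assume that every extension by $\fa$ with Abelian kernel is semidirect. Then,
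for any $\fc$, two extensions of $\fc$ by $\fa$ with the same outer action are
equivalent.
\end{proposition}

\pf Let $\fg$ and $\fg'$ be the two middle terms. The set
\[
\fe:=\{(X,X')\in\fg\oplus\fg'\mid\pi(X)=\pi'(X'),\
\ad_X|_\fn=\ad_{X'}|_\fn\}
\]
is a weak$^\ast$ closed subalgebra. It maps onto $\fh$ because the outer actions
agree. The diagonal $\Delta:=\{(\zeta,\zeta)\mid\zeta\in\fn\}$ is a weak$^\ast$
closed ideal of $\fe$, and the kernel of $\fe/\Delta\to\fh$ is isomorphic to
$C(\fn)$. So this map has a normal Lie section. The preimage $\Gamma\subset\fe$
of its range is a weak$^\ast$ closed subalgebra that maps onto $\fh$ with kernel
$\Delta$. The projections $\Gamma\to\fg$ and $\Gamma\to\fg'$ are therefore normal
isomorphisms, and $\Gamma$ is the graph of an equivalence. \epf

\section{Extensions by preduals of injective $W^\ast$-algebras}
\label{sec:injective}

We now ask when $\kappa$ and $\omega$ can be removed from a triple. For
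$W^\ast$-algebras the answer is the following.

\begin{theorem}
\label{main}
Let $\fm$ be a $W^\ast$-algebra and let $\fa$ be the predual of $\fs(\fm)$. If
$\dim\fz(\fm)\le1$, in particular if $\fm$ is a factor, one may also take
$\fa=\fm_\ast$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\fm$ is injective;
\item[{\rm(ii)}] every extension by $\fa$ with solvable kernel is semidirect;
\item[{\rm(iii)}] for every Banach Lie-Poisson space $\fc$, two extensions of
$\fc$ by $\fa$ with the same outer action are equivalent;
\item[{\rm(iv)}] every extension by $\fa$ with Abelian kernel is of direct sum
type;
\item[{\rm(v)}] every extension by $\fa$ of direct sum type with Abelian kernel
is semidirect.
\end{enumerate}
If these conditions hold and the kernel $\fn$ is solvable, any two normal Lie
sections over $\fs(\fm)$ are conjugate by a finite product of automorphisms
$\exp(\ad_\zeta)$, $\zeta\in\fn$.
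\end{theorem}

Here solvable means that the derived series reaches zero in finitely many
steps. No separability is assumed. The proof uses four lemmas, together with
two constructions that are postponed to \S\ref{sec:noninjective}. The first
lemma is a known consequence of (A); compare Elliott [1978].

\begin{lemma}
\label{exhaust}
Let $\fm$ be injective. Let $\mathcal{P}$ be a family of weak$^\ast$ closed
$\ast$-subalgebras of $\fm$ that contains the finite dimensional ones and the
weak$^\ast$ closure of every upward directed union of its members. Then
$\fm\in\mathcal{P}$.
\end{lemma}

\pf By (A), $\mathcal{P}$ contains the injective subalgebras with separable
predual. Let $e$ be a $\sigma$-finite projection and $\psi$ a faithful normal
state on $e\fm e$, with modular group $\sigma^\psi$. For a finite set
$S\subset e\fm e$, the $W^\ast$-algebra generated by $e$ and the sets
$\sigma_t^\psi(S)$, $t\in\mathbb{Q}$, has separable predual and is
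$\sigma^\psi$-invariant. By Takesaki's theorem it is the range of a conditional
expectation on $e\fm e$, so it is injective. These algebras form a directed
family with union $e\fm e$, whence $e\fm e\in\mathcal{P}$. The $\sigma$-finite
projections increase to $1$, so $\fm\in\mathcal{P}$. \epf

In the next two lemmas we fix an extension
\begin{equation}
\label{abelian}
0\longrightarrow V\longrightarrow\fg\stackrel{\pi}\longrightarrow\fs(\fm)
\longrightarrow0
\end{equation}
with Abelian kernel $V$. Choose $L\ge2$ such that $\|[X,Y]\|\le L\|X\|\|Y\|$ in
$\fg$ and each $x\in\fs(\fm)$ has a lift of norm at most $L\|x\|$. If $s$ is a
linear section over a Lie subalgebra and $X,Y$ are any lifts of $x,y$, then
$[s(x)-X,s(y)-Y]=0$. Hence $s$ is a Lie section if and only if
\begin{equation}
\label{affine}
s([x,y])=[s(x),Y]+[X,s(y)]-[X,Y]
\end{equation}
for all $x,y$. Note that this condition is affine in $s$.

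\begin{lemma}
\label{uniform}
There is a constant $C_0$, depending only on $L$, such that for every finite
dimensional $\ast$-subalgebra $A\subset\fm$ there is a Lie section
$s:\fs(A)\to\fg$ with $\|s\|\le C_0$.
\end{lemma}

\pf Write $A=\bigoplus M_{n_i}$. Let $K=\prod SU(n_i)$, with Lie algebra $\fk$,
so that $\fs(A)=\fk\oplus i\fk$. The group $K$ is compact and simply connected.
Each $u\in K$ equals $\exp x$ for some $x\in\fk$ with $\|x\|\le7$, because in
each block the arguments of the eigenvalues can be chosen with sum zero and
with modulus at most one full turn.

\emph{Step 1: some Lie section exists.} The action of $\fk$ on $V$ integrates
to a norm continuous representation $\rho_V$ of $K$. By the Peter-Weyl theorem
there is a function $f$ on $K$, whose translates span a finite dimensional
space, such that $\rho_V(f):=\int f(u)\rho_V(u)\,du$ is close to the identity
and hence invertible. The operators $\rho_V(u)\rho_V(f)$ lie in a finite
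dimensional space, so $\rho_V(K)$ spans a finite dimensional algebra. The
cocycle of any linear section over $\fs(A)$ thus takes values in a finite
dimensional submodule. Whitehead's second lemma gives a Lie section $s_0$,
with no control on its norm.

\emph{Step 2: averaging.} Let $\rho$ be the norm continuous representation of
$K$ by automorphisms of $\fg$ that integrates $\ad\circ s_0$. For $v,w\in V$ we
have $\ad_v\ad_w=0$, so $1+\ad_w=\exp(\ad_w)$ is an automorphism. For $x\in\fk$,
\[
\exp(t\ad_{s_0(x)+v})=(1+\ad_{w(t)})\rho(\exp tx),\qquad
w(t):=\int_0^t\rho(\exp rx)v\,dr,
\]
as one sees by differentiating in $t$. Put $R:=1+\exp(7L^2)$. Given
$u=\exp x$ with $\|x\|\le7$, apply this formula at $t=1$ to a lift $s_0(x)+v$
of norm at most $7L$. We find $w_u\in V$ such that
\[
T_u:=(1+\ad_{w_u})\rho(u)\quad\text{satisfies}\quad
\|T_u\|<R,\quad\|T_u^{-1}\|<R .
\]
The same vector works in a neighborhood of $u$. By compactness we may assume
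that $u\mapsto w_u$ is a Borel function with finitely many values. Let $w$ be
its mean for the Haar measure. Since
\[
T_{uu'}T_{u'}^{-1}=\big(1+\ad_{w_{uu'}-\rho(u)w_{u'}}\big)\rho(u),
\]
integration in $u'$ gives
\[
\int_KT_{uu'}T_{u'}^{-1}\,du'=(1+\ad_{w-\rho(u)w})\rho(u)
=(1+\ad_w)\rho(u)(1+\ad_w)^{-1}.
\]
So the Lie section $s:=(1+\ad_w)\circ s_0$ satisfies
$\|\exp(t\ad_{s(x)})\|\le R^2$ for all $x\in\fk$ and $t\in\mathbb{R}$.

\emph{Step 3: a bound on $\ad\circ s$.} For $x\in\fk$, the operator
$D:=\ad_{s(x)}$ preserves $V$ and has norm at most $L^2\|x\|$ there. On $\fg/V$
it is similar to $\ad_x$, whose norm is at most $2\|x\|$. Hence the spectral
radius of $D$ is at most $L^2\|x\|$, and so is the exponential type of the entire
function $z\mapsto\exp(zD)$. By Bernstein's inequality, an entire function $g$
of exponential type at most $r$ satisfies $|g'(0)|\le r\sup_{\mathbb{R}}|g|$.
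Applied to the matrix coefficients of $\exp(zD)$, this gives
$\|D\|\le R^2L^2\|x\|$. Therefore $\|\ad_{s(x)}\|\le2R^2L^2\|x\|$ for all
$x\in\fs(A)$.

\emph{Step 4: a bound on $s$.} By Step 3 and \eqref{affine},
\[
\|s([y,y'])\|\le5R^2L^3\|y\|\|y'\|\qquad\text{for }y,y'\in\fs(A).
\]
Let $x\in\fs(A)$ be self-adjoint. In each block, diagonalize $x$ and order its
eigenvalues so that their partial sums $t_k$ satisfy $|t_k|\le\|x\|$. This is
possible since their total is zero. With $y=\sum t_ke_{k,k+1}$ and
$y'=\sum e_{k+1,k}$ in each block, we have $x=[y,y']$, $\|y\|\le\|x\|$, and
$\|y'\|\le1$. Splitting a general element into real and imaginary parts, we
obtain the lemma with $C_0=10R^2L^3$. \epf

The passage to the bidual in the next proof is modeled on Johnson, Kadison,
and Ringrose [1972].

\begin{lemma}
\label{second}
If $\fm$ is injective, then \eqref{abelian} has a normal Lie section.
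\end{lemma}

\pf Let $\mathcal{P}$ consist of the weak$^\ast$ closed $\ast$-subalgebras $\fp$
for which there is a normal Lie section over $\fs(\fp)$ of norm at most $C_0$.
By Lemmas \ref{exhaust} and \ref{uniform}, it suffices to show that
$\fp\in\mathcal{P}$ when $\fp$ is the weak$^\ast$ closure of a directed union of
algebras $\fp_\alpha\in\mathcal{P}$.

Let $s_\alpha$ be the corresponding sections. On $S:=\bigcup\fs(\fp_\alpha)$
define $s$ as the pointwise weak$^\ast$ limit of the $s_\alpha$ along an
ultrafilter containing all tails of the index set. Then $s$ is a linear
section of norm at most $C_0$. Identity \eqref{affine} passes to the limit
because the bracket is separately normal, so $s$ is a Lie section.

It remains to replace $s$ by a normal section. Let $B$ be the norm closure of
$\bigcup\fp_\alpha$, and identify $S^{\ast\ast}$ with the weak$^\ast$ closure of
$S$ in the $W^\ast$-algebra $B^{\ast\ast}$. By separate continuity of the
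commutator, $S^{\ast\ast}$ contains all commutators of $B^{\ast\ast}$, and hence
contains $\fs(B^{\ast\ast})$. The map $s$ extends to a normal map
$\hat s:S^{\ast\ast}\to\fg$ of the same norm. It is a Lie homomorphism, again by
separate continuity.

The inclusion $B\subset\fp$ extends to a normal surjective $\ast$-homomorphism
$q:B^{\ast\ast}\to\fp$. The normal maps $\pi\circ\hat s$ and $q$ agree on $S$, so
they agree on $S^{\ast\ast}$. The kernel of $q$ is a central summand, so $q$ has
a right inverse $r$ that is a normal $\ast$-homomorphism. Since
$r(\fs(\fp))\subset\fs(B^{\ast\ast})$, the map $\hat s\circ r$ is the required
section over $\fs(\fp)$. \epf

\begin{lemma}
\label{first}
Let $\fm$ be injective and let $\fs(\fm)$ act on a dual Banach space $V$ by a
bounded, separately normal representation. If $d:\fs(\fm)\to V$ is normal and
$d([x,y])=x\cdot d(y)-y\cdot d(x)$, then there is $v\in V$ with $d(x)=x\cdot v$
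for all $x$.
\end{lemma}

\pf The formula $x\cdot(v,t):=(x\cdot v+t\,d(x),0)$ defines a representation on
$V\oplus\mathbb{C}$, equipped with the sum norm. Let $\ell$ be the norm of this
representation. For $A$ and $K$ as in Lemma \ref{uniform}, it integrates to a
representation of $K$ bounded by $e^{7\ell}$. The mean of the orbit of $(0,1)$
is a fixed vector $(-v,1)$. Thus $d(x)=x\cdot v$ on $\fs(A)$, with
$\|v\|\le e^{7\ell}$.

Let $\mathcal{P}$ be the family of all $\fp$ for which a vector of norm at most
$e^{7\ell}$ implements $d$ on $\fs(\fp)$. Suppose $\fp$ is the weak$^\ast$ closure
of a directed union of $\fp_\alpha\in\mathcal{P}$. A weak$^\ast$ cluster point of
the corresponding vectors implements $d$ on $\bigcup\fs(\fp_\alpha)$ and, by
normality, on its weak$^\ast$ closure $\fs(\fp)$. Lemma \ref{exhaust} completes
the proof. \epf

\noindent\textbf{Proof of Theorem \ref{main}.} Assume (i), and suppose first
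that $\fn$ is Abelian. Lemma \ref{second} gives a normal Lie section $s$ over
$\fs(\fm)$. If $\fh=\fm=\fs(\fm)\oplus\mathbb{C}z$ with $0\ne z\in\fz(\fm)$, let
$Z$ be a lift of $z$. Lemma \ref{first}, applied to $d(x)=[s(x),Z]$, gives
$v\in\fn$ such that $Z-v$ commutes with the range of $s$. Setting $s(z):=Z-v$
extends $s$ to a normal Lie section over $\fm$.

For solvable $\fn$ we use induction on the derived length. The weak$^\ast$
closure $\fn_1$ of $[\fn,\fn]$ is an ideal of $\fg$. By separate continuity of
the bracket, its derived length is that of $[\fn,\fn]$. The Abelian case gives a
normal Lie section of $\fg/\fn_1\to\fh$. The preimage in $\fg$ of its range is an
extension with kernel $\fn_1$, and the induction hypothesis applies to it. This
proves (ii).

Let $s,s'$ be normal Lie sections over $\fs(\fm)$. Modulo $\fn_1$, the difference
$s'-s$ is a normal cocycle with values in $\fn/\fn_1$. By Lemma \ref{first},
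$s'\equiv\exp(\ad_\zeta)\circ s$ modulo $\fn_1$ for some $\zeta\in\fn$. Both sides
are normal Lie sections of the extension $\fn_1+s'(\fs(\fm))$, so the conjugacy
statement follows by the same induction.

Proposition \ref{baer} shows that (ii) implies (iii). An extension with Abelian
kernel has the same outer action as the semidirect product defined by that
action, so (iii) implies (iv) and (v). Finally, if $\fm$ is not injective, then
(iv) fails by Proposition \ref{nolinear} and (v) fails by Proposition
\ref{nolie}. \epf

Thus, when the conditions of the theorem hold and $\fn$ is solvable, the
extensions are classified by the separately normal representations
$\varphi:\fh\to\aut(\fn)$. Two of them give equivalent extensions exactly when
their difference takes values in $\operatorname{int}(\fn)$.

\section{Extensions by preduals of non-injective $W^\ast$-algebras}
\label{sec:noninjective}

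The two propositions that complete the proof of Theorem \ref{main} are the
following. They are stated for extensions by $\fm_\ast$. Restricting to the
preimage of $\fs(\fm)$ gives the corresponding extensions by the predual of
$\fs(\fm)$.

\begin{proposition}
\label{nolinear}
If $\fm$ is not injective, there is an extension by $\fm_\ast$ with Abelian
kernel that has no bounded linear section over $\fs(\fm)$.
\end{proposition}

\begin{proposition}
\label{nolie}
If $\fm$ is not injective, there is an extension by $\fm_\ast$ of direct sum
type with Abelian kernel that has no bounded Lie section over $\fs(\fm)$.
\end{proposition}

We prepare the first proof with two lemmas whose ideas are known. Lemma
\ref{unitaries} follows the reduction to finite algebras in Haagerup [1985a].
Lemma \ref{rowcolumn} is a row and column decomposition of the kind used by
Haagerup and Pisier [1993] and Pisier [1995] to study projections onto
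subalgebras.

\begin{lemma}
\label{unitaries}
Let $\fm$ be non-injective and act in standard form on $\cH$. For every
$\varepsilon>0$ there are contractions $u_1,\dots,u_n\in\fm$, elements
$u_1',\dots,u_n'$ of the commutant $\fm'$, and a unit vector $\xi$ such that
\[
\Big\|\sum u_i'\otimes\overline{u_i'}\Big\|\le\varepsilon^2n,\qquad
\Big|\sum\langle u_iu_i'\xi\mid\xi\rangle\Big|\ge\frac n2 .
\]
\end{lemma}

\pf Choose a non-injective central summand of $\fm$ that is semifinite or of
type III. In the first case call it $P$. In the second case, Takesaki's
continuous decomposition writes it as $P\rtimes\mathbb{R}$ with $P$ semifinite.
Then $P$ is not injective by (A), and averaging the dual action with an
invariant mean gives a conditional expectation, possibly not normal, onto $P$.

A semifinite algebra is a direct sum of finite corners tensored with type I
factors. So in both cases there is a projection $e\in P$ such that $N:=ePe$ is
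finite and not injective, and there is a conditional expectation
$E:e\fm e\to N$. By (C), after decreasing $e$, there are unitaries
$u_1,\dots,u_n$ of $N$ with $\|\sum u_i\otimes\bar u_i\|<n$. Replacing this family
by that of all products of a fixed large length, we may assume that the norm is
at most $\varepsilon^2n$.

If $\tau$ is a tracial state of $N$, the state $\tau\circ E$ is invariant under
conjugation by the $u_i$. It is a weak$^\ast$ limit of normal states. Since weak
and norm closures of convex sets agree, there is a normal state $\psi$ of
$e\fm e$ with $\|\psi(u_i^\ast\cdot u_i)-\psi\|\le1/4$ for all $i$.

Regard $\psi$ as a state of $\fm$ with $\psi(e)=1$. Let $\xi$ be its vector in the
natural cone, let $J$ be the modular conjugation, and put $u_i':=Ju_iJ$. The
first inequality follows because $J$ is antiunitary. Since $JeJ\xi=\xi$, the
vector $u_iu_i'\xi$ of the natural cone represents $\psi(u_i^\ast\cdot u_i)$. The
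Powers-St{\o}rmer inequality gives $\|u_iu_i'\xi-\xi\|^2\le1/4$, and the second
inequality follows. \epf

\begin{lemma}
\label{rowcolumn}
If $x_1,\dots,x_n\in L^\infty(\cH)$ and $\|\sum x_i\otimes\bar x_i\|\le t^2$ with
$t>0$, then $x_i=A_i+B_i$ with $\|\sum A_iA_i^\ast\|\le t^2$ and
$\|\sum B_i^\ast B_i\|\le t^2$.
\end{lemma}

\pf For finite rank operators $z_1,\dots,z_n$ put $a=(\sum z_iz_i^\ast)^{1/2}$,
$b=(\sum z_i^\ast z_i)^{1/2}$, and $y_i=a^{-1/4}z_ib^{-1/4}$, the inverses being
taken on the supports. The Cauchy-Schwarz inequality for the Hilbert-Schmidt
norm gives
\[
\sum\|y_i\|_2^2=\sum\tr\big(a^{-1/2}z_i\,(z_ib^{-1/2})^\ast\big)
\le(\tr a\,\tr b)^{1/2}.
\]
By hypothesis, $y\mapsto\sum x_iyx_i^\ast$ has norm at most $t^2$ on the
Hilbert-Schmidt class. Hence
\[
\sum\|b^{1/4}x_ia^{1/4}\|_2^2=\sum\tr(b^{1/2}x_ia^{1/2}x_i^\ast)
\le t^2(\tr a\,\tr b)^{1/2}.
\]
Since $\tr(x_iz_i)=\tr(b^{1/4}x_ia^{1/4}y_i)$, we obtain
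\[
\Big|\sum\tr(x_iz_i)\Big|\le t\,(\tr a\,\tr b)^{1/2}\le t\,(\tr b+\tr a).
\]
Now $\tr b$ and $\tr a$ are the trace norms of the column and of the row with
entries $z_i$. By the Hahn-Banach theorem, the functional $\sum\tr(x_iz_i)$
extends with norm at most $t$ to the $\ell^1$-sum of the spaces of trace class
columns and rows. The extension is given by a row $(A_i)$ and a column $(B_i)$
of operator norm at most $t$, and $x_i=A_i+B_i$. \epf

\noindent\textbf{Proof of Proposition \ref{nolinear}.} Let $\fm$ act in standard
form on $\cH$. Let $\mathcal{A}$ be the $C^\ast$-algebra of all bounded functions
from the unitary group of $\fm$ to $L^\infty(\cH)$. For $T\in L^\infty(\cH)$
define $f_T\in\mathcal{A}$ by $f_T(u):=[u,T]$.

The space $\mathcal{E}$ of bounded linear maps $\Phi:\mathcal{A}\to L^\infty(\cH)$
is the dual of the projective tensor product of $\mathcal{A}$ with the trace
class. It carries the separately normal representation
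$(x\cdot\Phi)(f):=[x,\Phi(f)]$ of the Lie algebra $\fm$. In the semidirect product
$\mathcal{E}\rtimes\fm$, with $\mathcal{E}$ Abelian, consider
\[
\fg:=\{(\Phi,x)\mid\Phi(f_T)=[x,T]\text{ for all }T\in L^\infty(\cH)\}.
\]
This subspace is weak$^\ast$ closed. It is a subalgebra because
$[x,[y,T]]-[y,[x,T]]=[[x,y],T]$. A unitary $u$ is lifted by the evaluation map
$f\mapsto f(u)$, so $\fg$ maps onto $\fm$. Thus $\fg$ is an extension with Abelian
kernel.

Suppose that $x\mapsto(\Phi_x,x)$ is a bounded linear section over $\fs(\fm)$. We
first extend it to $\fm$. Let $\mu(f)$ be the weak$^\ast$ average of $u^\ast f(u)$
for an invariant mean on the unitary group of the center of $\fm$. Since
$u^\ast f_T(u)=T-u^\ast Tu$, the operator $T-\mu(f_T)$ commutes with the center.
So $\Phi_x(f):=[x,\mu(f)]$ defines a bounded linear section over $\fz(\fm)$. We
now have a linear section over $\fm$, with $\|\Phi_x\|\le C_1\|x\|$ say.

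Fix $\varepsilon>0$ and take $u_i$, $u_i'$, $\xi$ from Lemma \ref{unitaries}. Write
$u_i'=A_i+B_i$ as in Lemma \ref{rowcolumn}, with $t^2=\varepsilon^2n$. Because
$u_i'$ commutes with $\fm$,
\[
f_i:=f_{A_i}=-f_{B_i}.
\]
The first expression gives $\|\sum f_if_i^\ast\|\le4\varepsilon^2n$, and the second
gives $\|\sum f_i^\ast f_i\|\le4\varepsilon^2n$. Applying (D) to the form
$\beta(f,x)=\langle\Phi_x(f)\xi\mid\xi\rangle$ on $\mathcal{A}\times\fm$, we get
\[
\Big|\sum\langle[u_i,A_i]\xi\mid\xi\rangle\Big|=\Big|\sum\beta(f_i,u_i)\Big|
\le C_1(8\varepsilon^2n)^{1/2}(2n)^{1/2}=4C_1\varepsilon n .
\]
On the other hand,
\[
\sum[u_i,A_i]=\sum u_iu_i'-\sum u_iB_i-\sum A_iu_i .
\]
Each of the last two sums is a row times a column and has norm at most
$\varepsilon n$. Hence $1/2-2\varepsilon\le4C_1\varepsilon$, which is false for small
$\varepsilon$. \epf

The second construction uses the cup square of a derivation, as does the
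cocycle of Christensen and Sinclair [1997]. For a Lie algebra the square can be
taken in a tensor product of modules and tested on two commuting corners.

\medskip

\noindent\textbf{Proof of Proposition \ref{nolie}.} It suffices to treat a central
summand of $\fm$, since the complementary summand can be added to the extension
as a direct factor. After discarding the type I part, we may assume that
$\fm=M_2(N)$ and $N=M_2(Q)$, where $N$ is not injective.

\emph{Step 1: derivations far from inner ones.} Take an $N$-bimodule
$Y=(Y_\ast)^\ast$ as in (B). Write $d_v(x)=x\cdot v=xv-vx$, and for $f\in Y_\ast$
define $f\cdot x\in Y_\ast$ by $\langle v,f\cdot x\rangle=\langle x\cdot v,f\rangle$.
For every $k\in\mathbb{N}$ there is a normal derivation $\delta_k:N\to Y$ with
\[
\|\delta_k\|\le1,\qquad\|\delta_k-d_v\|>1/2\quad\text{whenever }\|v\|\le k .
\]
Otherwise, iteration would write every normal derivation of norm at most one as
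$d_v$, with $v=\sum_{j\ge0}2^{-j}v_j$ and $\|v_j\|\le k$.

Let $w=e_{12}+e_{21}\in N$. Every $x\in N$ equals $y+y'w$ with $y,y'$ off-diagonal
and of norm at most $\|x\|$. Off-diagonal matrices lie in $\fs(N)$, so the norm of
a derivation is at most a constant times the norm of its restriction to
$\fs(N)$. Hence there is $\gamma>0$, independent of $k$, such that
$\delta_k|_{\fs(N)}$ does not belong to the set of maps $\fs(N)\to Y$ of the form
\[
d_v+r,\qquad\|v\|\le k,\quad\|r\|\le\gamma .
\]
This set is convex, balanced, and compact for pointwise weak$^\ast$ convergence.
By the Hahn-Banach theorem there is a finite tensor
$t=\sum x_i\otimes f_i\in\fs(N)\otimes Y_\ast$, depending on $k$, with
\begin{equation}
\label{separation}
|\langle\delta_k,t\rangle|>k\|\partial t\|+\gamma\|t\| .
\end{equation}
Here $\langle\delta_k,t\rangle=\sum\langle\delta_k(x_i),f_i\rangle$,
$\partial t=\sum f_i\cdot x_i$, and $\|t\|$ is the projective norm.

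\emph{Step 2: the extension.} The space $X:=M_2(Y)$ is a dual $\fm$-bimodule with
separately normal operations. We give $X_\ast$ the sum of the norms of the
entries. Applying $\delta_k$ entrywise gives uniformly bounded normal derivations
$D_k:\fm\to X$. Let $W$ be the space of bounded bilinear forms on $X_\ast$, which
is the dual of the projective tensor square of $X_\ast$. The Lie algebra $\fm$
acts on $W$ by
\[
(x\cdot\beta)(f,g):=\beta(f\cdot x,g)+\beta(f,g\cdot x).
\]
Each $D_k$ is a Lie algebra $1$-cocycle, so its cup square
\[
\omega_k(x,y):=D_k(x)\otimes D_k(y)-D_k(y)\otimes D_k(x)\in W
\]
is a $2$-cocycle. Then $\omega:=(\omega_k)_k$ is a bounded $2$-cocycle with values
in $V:=\ell^\infty(\mathbb{N},W)$. The action on $V$ and the cocycle $\omega$ are
separately normal. Indeed, they are bounded, and normality is clear when they
are paired with an elementary tensor in one coordinate; such elements span a
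dense subspace of $V_\ast$. Theorem \ref{general}, with $\kappa=0$, gives an
extension of direct sum type with Abelian kernel $V$.

\emph{Step 3: there is no bounded Lie section.} Such a section would have the
form $x\mapsto(-\theta(x),x)$, where $\theta=(\theta_k)_k:\fs(\fm)\to V$ is bounded
and
\[
\omega_k(x,y)=x\cdot\theta_k(y)-y\cdot\theta_k(x)-\theta_k([x,y]).
\]
Use superscripts $(1)$ and $(2)$ for the two diagonal embeddings of $N$ in $\fm$
and of $Y_\ast$ in $X_\ast$. Take the commuting elements $x=x_i^{(1)}$ and
$y=x_j^{(2)}$, evaluate at $(f_i^{(1)},f_j^{(2)})$, and sum over $i$ and $j$. The
result is
\[
\langle\delta_k,t\rangle^2
=\sum_j\theta_k(x_j^{(2)})\big((\partial t)^{(1)},f_j^{(2)}\big)
-\sum_i\theta_k(x_i^{(1)})\big(f_i^{(1)},(\partial t)^{(2)}\big).
\]
Thus $|\langle\delta_k,t\rangle|^2\le2\|\theta\|\|t\|\|\partial t\|$. But
\eqref{separation} gives $|\langle\delta_k,t\rangle|^2>4k\gamma\|t\|\|\partial t\|$.
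These inequalities are incompatible once $2k\gamma\ge\|\theta\|$. \epf

Theorem \ref{main} is now proved. The center is easily taken into account, which
settles the case $\fa=\fm_\ast$ for every $W^\ast$-algebra.

\begin{corollary}
\label{center}
Consider the extensions by $\fm_\ast$ with solvable kernel. They are all of direct
sum type if and only if $\fm$ is injective and $\dim\fz(\fm)<\infty$. They are all
semidirect if and only if $\fm$ is injective and $\dim\fz(\fm)\le1$.
\end{corollary}

\pf The conditions are sufficient by Theorem \ref{main}, since a linear section
over a finite dimensional space is normal. Injectivity is necessary by
Proposition \ref{nolinear}.

If $\fz(\fm)$ is infinite dimensional, embed $\fz(\fm)_\ast$ in a space
$\ell^\infty(I)$. It is not complemented there, because an infinite dimensional
complemented subspace of $\ell^\infty(I)$ contains $c_0$ (Lindenstrauss and
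Tzafriri [1977], \S2.f), whereas an $L^1$-space is weakly sequentially complete.
Give $\ell^\infty(I)$ the zero bracket. Then $\fs(\fm)_\ast\oplus\ell^\infty(I)$ is an
extension by $\fm_\ast$ with Abelian kernel that is not of direct sum type.

If $\dim\fz(\fm)\ge2$, take linearly independent normal trace functionals
$\tau_1,\tau_2$ on $\fm$. The cocycle
\begin{equation}
\label{heisenberg}
\omega(x,y)=\tau_1(x)\tau_2(y)-\tau_2(x)\tau_1(y)
\end{equation}
does not vanish on the Abelian subalgebra $\fz(\fm)$. So the central extension it
defines has no Lie section. \epf

\section{Extensions with $W^\ast$-preduals at both ends}
\label{sec:both}

When the kernel is also a $W^\ast$-algebra, injectivity plays no role. The maps
in the following theorem are only assumed to be linear Poisson maps; their duals
need not preserve the associative product or the involution.

\begin{theorem}
\label{both}
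Let $\fm$ and $\fn$ be nonzero $W^\ast$-algebras and consider extensions
\[
0\longrightarrow\fm_\ast\longrightarrow\fb\longrightarrow\fn_\ast\longrightarrow0 .
\]
\begin{enumerate}
\item[{\rm(i)}] If the Banach Lie-Poisson space $\fb$ is the predual of a
$W^\ast$-algebra, the extension is trivial.
\item[{\rm(ii)}] All these extensions, with $\fb$ arbitrary, are trivial if and only
if either $\fm$ is properly infinite, or $\dim\fz(\fm)=1$ and $\fn$ is properly
infinite.
\end{enumerate}
\end{theorem}

We need two lemmas. The first rests on the link between central extensions and
derivations into the dual, whose algebraic form goes back to Kassel and Loday
[1982].

\begin{lemma}
\label{central}
For any $W^\ast$-algebra $\fm$, an extension \eqref{abelian} in which $V$ is central
has a normal Lie section.
\end{lemma}

\pf For $b\in\fg_\ast$ and $x,y\in\fs(\fm)$ with lifts $X,Y$, put
$\omega_b(x,y):=\langle[X,Y],b\rangle$. This is a well defined, bounded, separately
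normal $2$-cocycle. Extend it to $\fm$ by means of the projection
$\fm\to\fs(\fm)$. The cocycle identity says that $x\mapsto\omega_b(x,\cdot)$ is a Lie
derivation $\fm\to\fm^\ast$. By (E) there is $\lambda\in\fm^\ast$ with
\[
\omega_b(x,y)=\lambda([x,y])\qquad\text{for }x\in[\fm,\fm],\ y\in\fm .
\]
The map sending a functional to its normal part is a bimodule map, and
$\omega_b(x,\cdot)$ is normal. So we may take $\lambda$ normal, and the identity then
holds for all $x\in\fs(\fm)$.

Since commutators span a weak$^\ast$ dense subspace of $\fs(\fm)$, the identity
determines $\lambda_b:=\lambda|_{\fs(\fm)}$ uniquely. Hence $b\mapsto\lambda_b$ is linear
and has closed graph. Its adjoint $s:\fs(\fm)\to\fg$ is normal and satisfies
$s([x,y])=[X,Y]$. It follows that $\pi\circ s$ is the identity on commutators, and
therefore on $\fs(\fm)$. Taking $X=s(x)$ and $Y=s(y)$ shows that $s$ is a
homomorphism. \epf

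\begin{lemma}
\label{noaction}
Let $\fm$ be properly infinite and let $\Omega$ be a compact Hausdorff space. Every
bounded representation $\varphi$ of the Lie algebra $\fm$ on the Banach space of
continuous functions on $\Omega$ is zero.
\end{lemma}

\pf Suppose that operators $S_1,\dots,S_n,T_1,\dots,T_n$ on this space satisfy
$\|\sum t_iS_i\|\le\alpha\|t\|_2$ and $\|\sum t_iT_i\|\le\alpha\|t\|_2$ for all
$t\in\mathbb{C}^n$. Let $v$ be a function and $\mu$ a measure, both of norm one.
Then $\sum|T_iv|^2\le\alpha^2$ pointwise. Write $S_i^\ast\mu=g_i\nu$ with a single
positive measure $\nu$. Khintchine's inequality, with $\mathbb{E}$ the average over
all signs, gives
\[
\Big|\sum\mu(S_iT_iv)\Big|\le\alpha\int\Big(\sum|g_i|^2\Big)^{1/2}d\nu
\le2\alpha\,\mathbb{E}\Big\|\sum\pm S_i^\ast\mu\Big\|\le2\alpha^2\sqrt n .
\]
By symmetry, $\|\sum[S_i,T_i]\|\le4\alpha^2\sqrt n$.

Choose isometries $v_1,\dots,v_n\in\fm$ with orthogonal ranges, so that
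$\|\sum t_iv_i\|=\|t\|_2$. For $\|x\|\le1$ we have
\[
nx=\sum v_ixv_i^\ast+\sum[xv_i^\ast,v_i],\qquad\Big\|\sum v_ixv_i^\ast\Big\|\le1 .
\]
With $S_i=\varphi(xv_i^\ast)$ and $T_i=\varphi(v_i)$ we obtain
$n\|\varphi(x)\|\le\|\varphi\|+4\|\varphi\|^2\sqrt n$. Let $n\to\infty$. \epf

\noindent\textbf{Proof of Theorem \ref{both}.} Given any extension, let $\fe$ be the
centralizer of $\fs(\fn)$ in $\fg$. For $X\in\fg$, fact (E) and normality give
$\zeta\in\fn$ with $\ad_X=\ad_\zeta$ on $\fs(\fn)$. Thus $\fg=\fn+\fe$. Since
$\fn=\fs(\fn)+C(\fn)$, we have $\fe\cap\fn=C(\fn)$, and
\[
0\longrightarrow C(\fn)\longrightarrow\fe\longrightarrow\fm\longrightarrow0
\]
is an extension. Suppose that
\begin{equation}
\label{commute}
[\fe,C(\fn)]=0 .
\end{equation}
Then $\fe$ commutes with $\fn$, and Lemma \ref{central} gives a normal Lie section
$s:\fs(\fm)\to\fe$. To prove triviality it is therefore enough to verify
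\eqref{commute} and to extend $s$ to a normal Lie section $\fm\to\fe$.

(i) We use a well known observation of Herstein: if $w$ lies in the
$W^\ast$-algebra $\fg$ and $d:=\ad_w$ satisfies $d^2=0$, then $w$ is central. Indeed,
$2d(x)d(y)=d^2(xy)=0$ for all $x,y$, so
\[
d(x)\,y\,d(x)=d(xy)d(x)-x\,d(y)d(x)=0,
\]
and the choice $y=d(x)^\ast$ gives $d(x)=0$.

Since $C(\fn)$ is an Abelian Lie ideal of $\fg$, the observation shows that it is
central. This proves \eqref{commute}. Let $P$ be the preimage of $\fz(\fm)$ in $\fe$.
Then $[P,\fg]=[P,\fe]\subset C(\fn)$, so $P$ is central by the same observation. It
remains only to find a normal linear section of $P\to\fz(\fm)$.

For this we use the lifting argument of Lindenstrauss [1964]. The kernel $C(\fn)$
is a commutative $W^\ast$-algebra, hence an injective Banach space. So there is a
bounded linear section $t:\fz(\fm)\to P$. For $b\in P_\ast$ let $r(b)$ be the normal
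part of the functional $b\circ t$. Then $r(f\circ\pi)=f$ for all
$f\in\fz(\fm)_\ast$, so the adjoint of $r$ is a normal section.

(ii) If $\fm$ is properly infinite, \eqref{commute} follows from Lemma
\ref{noaction}, and $s$ is already defined on $\fm=\fs(\fm)$. If $\fn$ is properly
infinite, \eqref{commute} holds because $\fn=\fs(\fn)$. If in addition
$\fz(\fm)=\mathbb{C}z$, choose a lift $Z\in\fe$ of $z$. The normal map
$x\mapsto[s(x),Z]$ takes central values, so it vanishes on commutators by the
Jacobi identity. It is therefore zero, and we may put $s(z):=Z$.

In all remaining cases, either $\dim\fz(\fm)\ge2$, or both $\fz(\fm)$ and $\fz(\fn)$ are
nonzero. We apply Theorem \ref{general} with $\kappa=0$. In the first case take
$\varphi=0$ and the cocycle \eqref{heisenberg} multiplied by the unit of $\fn$. A
section commuting with $\fn$ has its $\fn$-component in $C(\fn)$, so it cannot be a
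homomorphism on $\fz(\fm)$. In the second case take $\omega=0$ and
$\varphi(x)=\tau(x)T_\fn$, where $\tau\ne0$ is a normal trace functional on $\fm$. The
map $T_\fn$ is a Lie derivation, since it has central values and vanishes on
commutators. The resulting action on $C(\fn)$ is not zero, so this extension is
not trivial either. \epf

\noindent\textbf{Example 1: Trace class operators and group factors.} The factor
$L^\infty(\cH)$ is injective, and its predual is the trace class $L^1(\cH)$. Hence
every extension by $L^1(\cH)$ with solvable kernel is semidirect. In particular, the
semidirect product $\cH\oplus L^1(\cH)$ of Odzijewicz and Ratiu [2004] is, up to
equivalence, the only extension with its outer action. The group factor of the
free group on two generators is not injective. Its predual therefore admits an
extension with Abelian kernel for which $\kappa\ne0$ in every triple, and another of
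direct sum type that is not semidirect.

\bigskip

\noindent\textbf{Example 2: Solvability cannot be omitted.} Let $\fm$ be an infinite
dimensional factor, injective or not, and let $S$ be its unit ball with the
weak$^\ast$ topology. This is a compact semigroup with separately continuous
product. The measures on $S$ form a Banach algebra $M(S)$ in which convolution is
separately weak$^\ast$ continuous (Glicksberg [1961]). So the space $\fb$ of continuous
functions on $S$ is a Banach Lie-Poisson space.

The adjoint $M(S)\to\fm$ of the isometric inclusion $\fm_\ast\subset\fb$ is
multiplicative on point masses, and hence everywhere by separate continuity. Thus
$\fb$ is an extension by $\fm_\ast$. It has no bounded linear section, because $M(S)$ is
weakly sequentially complete and $\fm$ contains $c_0$. Statement (ii) of Theorem
\ref{main}, unlike statement (iii), therefore does not extend to arbitrary kernels.

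\section*{References}

\begin{description}

\item Belti\c{t}\u{a}, D., Ratiu, T.S., and Tumpach, A.B. [2007] The restricted
Grassmannian, Banach Lie-Poisson spaces, and coadjoint orbits,
\textit{J. Funct. Anal.}, \textbf{247}, 138--168.

\item Christensen, E. and Sinclair, A.M. [1997] A cohomological characterization
of approximately finite dimensional von Neumann algebras, arXiv:funct-an/9701010.

\item Connes, A. [1976] Classification of injective factors,
\textit{Ann. of Math.}, \textbf{104}, 73--115.

\item Connes, A. [1978] On the cohomology of operator algebras,
\textit{J. Funct. Anal.}, \textbf{28}, 248--253.

\item Elliott, G.A. [1978] On approximately finite-dimensional von Neumann
algebras, II, \textit{Canad. Math. Bull.}, \textbf{21}, 415--418.

\item Glicksberg, I. [1961] Weak compactness and separate continuity,
\textit{Pacific J. Math.}, \textbf{11}, 205--214.

\item Haagerup, U. [1983] All nuclear $C^\ast$-algebras are amenable,
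\textit{Invent. Math.}, \textbf{74}, 305--319.

\item Haagerup, U. [1985a] Injectivity and decomposition of completely bounded
maps, in \textit{Lecture Notes in Mathematics}, \textbf{1132}, Springer-Verlag,
170--222.

\item Haagerup, U. [1985b] The Grothendieck inequality for bilinear forms on
$C^\ast$-algebras, \textit{Adv. in Math.}, \textbf{56}, 93--116.

\item Haagerup, U. and Pisier, G. [1993] Bounded linear operators between
$C^\ast$-algebras, \textit{Duke Math. J.}, \textbf{71}, 889--925.

\item Johnson, B.E. [1996] Symmetric amenability and the nonexistence of Lie and
Jordan derivations, \textit{Math. Proc. Cambridge Philos. Soc.}, \textbf{120},
455--473.

\item Johnson, B.E., Kadison, R.V., and Ringrose, J.R. [1972] Cohomology of
operator algebras III. Reduction to normal cohomology,
\textit{Bull. Soc. Math. France}, \textbf{100}, 73--96.

\item Kalton, N.J. and Peck, N.T. [1979] Twisted sums of sequence spaces and the
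three space problem, \textit{Trans. Amer. Math. Soc.}, \textbf{255}, 1--30.

\item Kassel, C. and Loday, J.-L. [1982] Extensions centrales d'alg\`ebres de Lie,
\textit{Ann. Inst. Fourier}, \textbf{32}(4), 119--142.

\item Lindenstrauss, J. [1964] On a certain subspace of $\ell_1$,
\textit{Bull. Acad. Polon. Sci.}, \textbf{12}, 539--542.

\item Lindenstrauss, J. and Tzafriri, L. [1977] \textit{Classical Banach Spaces I},
Springer-Verlag.

\item Moradi, M. [2026] Cohomology of amenable traces, arXiv:2609.18756.

\item Neeb, K.-H. [2006] Non-abelian extensions of topological Lie algebras,
\textit{Comm. Algebra}, \textbf{34}, 991--1041.

\item Odzijewicz, A. and Ratiu, T.S. [2003] Banach Lie-Poisson spaces and
reduction, \textit{Comm. Math. Phys.}, \textbf{243}, 1--54.

\item Odzijewicz, A. and Ratiu, T.S. [2004] Extensions of Banach Lie-Poisson
spaces, \textit{J. Funct. Anal.}, \textbf{217}, 103--125. Statements are numbered
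here as in the arXiv version of 2003.

\item Pisier, G. [1995] Projections from a von Neumann algebra onto a subalgebra,
\textit{Bull. Soc. Math. France}, \textbf{123}, 139--153.

\item Roydor, J. [2026] Ulam stability characterizes nuclearity for
$C^\ast$-algebras, arXiv:2612.17058.

\item Runde, V. [2002] \textit{Lectures on Amenability}, Lecture Notes in
Mathematics, \textbf{1774}, Springer-Verlag.

\item Sakai, S. [1971] \textit{$C^\ast$-Algebras and $W^\ast$-Algebras},
Springer-Verlag.

\item Shukla, U. [1966] A cohomology for Lie algebras,
\textit{J. Math. Soc. Japan}, \textbf{18}, 275--289.

\item Tahiri, A. and Tumpach, A.B. [2026] The restricted Schatten-class
Grassmannian $\mathrm{Gr}_{\mathrm{res},p}(\cH)$ as affine coadjoint orbit,
arXiv:2605.22512.

\item Takesaki, M. [1979] \textit{Theory of Operator Algebras I}, Springer-Verlag.

\item Takesaki, M. [2003] \textit{Theory of Operator Algebras II, III},
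Springer-Verlag.

\end{description}

\end{document}
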